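# Gupta and Belnap's problem: logical values and self-reference

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta and Belnap's fixed-point problem asks which many-valued schemes allow every interpreted language to contain its own truth predicate. Kripke, and Martin and Woodruff, showed that the Kleene schemes do. Martínez Fernández solved the propositional problem for three values, where the Liar is the only obstacle. We address the problem for any finite number of values, quantifiers included. First, we prove that when conjunction and disjunction form a lattice, the Liar remains the only obstacle, and the fixed-point property is decidable in polynomial time. We then show that self-reference lets truth-functional schemes simulate non-deterministic ones. It follows that the general problem has no effective solution. The property is $\Pi^0_1$-complete for propositional languages, $\Pi^1_2$-complete for countable models, and equivalent to second-order validity for arbitrary models. In particular, one finite-valued extension of the Strong Kleene scheme has the fixed-point property if and only if the continuum hypothesis holds.

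## 1. Gupta and Belnap's problem

A classical language that can refer to its own sentences cannot in general contain its own truth predicate. Some many-valued languages can. Gupta and Belnap (1993, ch. 2) say that a valuation scheme has the *fixed-point property* if a truth predicate can be interpreted in every language governed by it, however its sentences refer to one another. Their *fixed-point problem* is this: given the truth tables of the connectives and quantifiers, what determines whether the scheme has that property?

The first answers were sufficient conditions. Martin and Woodruff (1975) and Kripke (1975) established the property for the Kleene schemes, and Woodruff (1984) and Visser (1984) for their four-valued relative. These proofs rest on monotonicity in an information order, which Gupta and Martin (1984) showed is not necessary. There is also an obvious necessary condition: the scheme must contain no *Liar*, that is, no definable unary connective that moves every value. Martínez Fernández (2007) proved this condition sufficient for propositional three-valued schemes with constants. Roddy's (1994) theorem on products gives the same conclusion for the scheme of all order-preserving connectives on a finite ordered set. We know of no earlier criterion for finite-valued schemes in general, and of no earlier result on whether one exists.

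Our approach has a parallel in another debate. Scott (1974) and Suszko (1977) observed that the *algebraic* values of a semantics, however numerous, can be reduced to two *logical* values, at the price of truth-functionality. Chemla and Egré (2019) present the reduction as a family of maps, one for each standard of designation. They show that in compact logics the price need not be paid for *regular* connectives, such as classical negation, conjunction and disjunction. A similar trade between the number of values and truth-functionality appears in Section 4. We obtain three results.

First, if conjunction and disjunction form a lattice, reductions to two values can be expressed within the scheme. We use them to prove that the absence of a Liar characterizes the fixed-point property, whatever the other connectives and quantifiers may be. Secondly, every finite non-deterministic scheme can be replaced by a truth-functional one, with twice as many values, that has paradoxes of the same sizes. The Liar criterion therefore already fails with six values. Thirdly, we apply that replacement to a finite-valued encoding of Kripke semantics, and so determine the exact complexity of the fixed-point problem (Table 1).

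| | Lattice-based schemes | All finite-valued schemes |
|---|---|---|
| Propositional languages | no Liar | $\Pi^0_1$-complete |
| Countable ground models | no Liar | $\Pi^1_2$-complete |
| All ground models | no Liar | equivalent to second-order validity |

*Table 1. The fixed-point property: its characterization for lattice-based schemes, and its complexity in general.*

Section 2 fixes the framework. Section 3 treats lattice-based schemes, and Section 4 arbitrary ones. A translation needed in Section 4 is given in the Appendix. We work in ZFC.

## 2. Framework

We first define the fixed-point property, then restate it in terms of equations, and finally relate two of our constructions to the Scott–Suszko reduction.

### 2.1 Schemes and fixed points

**Definition 2.1 (Scheme).** A *scheme* consists of:

- a finite set $\mathcal V$ of truth values, one of which is singled out as falsity;
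- finitely many connectives, each with a truth-function $\mathcal V^n\to\mathcal V$;
- finitely many quantifiers, each with a function from nonempty subsets of $\mathcal V$ to $\mathcal V$.

The value of $Qv\,A$ is obtained by applying $Q$ to the set of values of the instances of $A$.

**Definition 2.2 (Fixed-point property).** A *language* has any number of names, function symbols and predicates, including a unary predicate $T$. A *ground model* has a domain $D$ containing all sentences of the language. It interprets names and function symbols as usual, and each predicate other than $T$ by a function into $\mathcal V$.

A *fixed point* is an interpretation $g:D\to\mathcal V$ of $T$ under which each sentence $A$ has the value $g(A)$, and which assigns falsity to non-sentences. A scheme has the *fixed-point property* if every ground model has a fixed point.

### 2.2 Stipulations and paradoxes

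The next notion is Visser's (1989), extended to quantifiers.

**Definition 2.3 (Stipulation, paradox).** A *stipulation* consists of a set $I$ of unknowns and, for each $x\in I$, exactly one equation of one of the forms
$$x=a,\qquad x=y,\qquad x=c(y_1,\dots,y_n),\qquad x=Q\,Y.$$
Here $a\in\mathcal V$, the $y$'s are unknowns, and $\emptyset\ne Y\subseteq I$. Its *size* is $|I|$. A *paradox* is a stipulation with no solution in $\mathcal V^I$.

**Fact 2.4.** Let $\kappa$ be infinite. A scheme has a ground model of size at most $\kappa$ without a fixed point iff it has a paradox of size at most $\kappa$.

*Proof.* Given a ground model, take as unknowns the sentences with parameters from $D$. A compound sentence receives the equation given by its main operator. If $t$ denotes a sentence, $T(t)$ is equated with that sentence. Every other atomic sentence is equated with its prescribed value. By induction on sentences, a solution yields a fixed point.

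Conversely, given a stipulation, take a name $n_x$ and a unary function symbol $f_x$ for each unknown $x$, and a predicate $P$. According to the form of the equation for $x$, let $A_x$ be
$$P(n_x),\qquad T(n_y),\qquad c(T(n_{y_1}),\dots,T(n_{y_n})),\qquad Qv\,T(f_x(v)).$$
Let $D$ be the set of sentences, and let $n_x$ denote $A_x$. In the first case give $P$ the value $a$ at $A_x$. In the last case let $f_x$ have range $\{A_y:y\in Y\}$. If $g$ is a fixed point, then $x\mapsto g(A_x)$ is a solution. ∎

The *propositional* fixed-point property is the absence of quantifier-free paradoxes. Since $\mathcal V$ is finite, compactness shows that only finite ones need be considered.

**Definition 2.5 (Liar).** A *polynomial* is an operation on $\mathcal V$ composed from variables, constants, connectives and the operations $(x_1,\dots,x_n)\mapsto Q\{x_1,\dots,x_n\}$. A *Liar* is a unary polynomial with no fixed value.

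A Liar $f$ gives a finite paradox: write out $x=f(x)$ with an unknown for each subterm.

### 2.3 Algebraic and logical values

Given sets $\mathcal D_\lambda$ of designated values, the Scott–Suszko reduction replaces an algebraic value $a$ by the logical values $t_\lambda(a)$, which record whether $a\in\mathcal D_\lambda$. Chemla and Egré allow different designated sets for premises and conclusions. Two constructions used below can be seen as instances of the case where they agree.

*Lattices.* Suppose $b$ covers $a$ in a lattice, meaning that $a<b$ with nothing in between. Then
$$t_{ab}(x)=(x\vee a)\wedge b$$
takes only the values $a$ and $b$, and fixes both. It is the reduction for the designated set $t_{ab}^{-1}(b)$, and it is a polynomial. In a finite distributive lattice these designated sets are exactly the prime filters.

*Kripke frames.* Here the algebraic values are sets of worlds, and each world designates the sets containing it. The reduced valuations are two-valued however large the frame is. Negation and conjunction keep their truth tables, while the modal operators have none.

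## 3. Lattice-based schemes

**Definition 3.1.** A scheme is *lattice-based* if two of its connectives are the meet and join of a lattice order on $\mathcal V$.

We fix such a scheme and a stipulation on $I$. The right-hand sides of its equations define a map $F:\mathcal V^I\to\mathcal V^I$, whose fixed points are the solutions.

### 3.1 Minimal boxes

The following lemmas adapt the method of centres from metric fixed point theory (see Jawhari, Misane and Pouzet, 1986). An *interval* is a nonempty set of the form $\{x:a\le x\le b\}$. Pairwise intersecting intervals have a common point, namely the join of their lower ends.

Call a binary relation on $\mathcal V$ *admissible* if it is reflexive and preserved by all polynomials. We extend such relations to $\mathcal V^I$ coordinatewise.

**Lemma 3.2.** If $R$ is admissible, then $F$ preserves $R$, and the sets $\{b:aRb\}$ and $\{b:bRa\}$ are intervals.

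*Proof.* For the first claim, only quantifier equations need comment. Two assignments to $Y$ determine only finitely many pairs of values, so preservation by the polynomials $Q\{x_1,\dots,x_n\}$ suffices.

The set $\{b:aRb\}$ contains $a$ and is closed under meet and join. Suppose it contains $b$ and $b'$, and $b\le c\le b'$. Apply $(x\wedge y)\vee(y\wedge z)\vee(x\wedge z)$ to the pairs $(a,b)$, $(c,c)$ and $(a,b')$. This gives $aRc$. So the set is an interval, and the same argument applies to the converse of $R$. ∎

A *box* is a product $B=\prod_{i\in I}B_i$ of intervals. It is *invariant* if $F(B)\subseteq B$. Since $\mathcal V$ is finite, the intersection of a chain of invariant boxes is an invariant box. By Zorn's lemma we may fix a minimal invariant box $B$.

Say that $R$ *spans* $B$ if $B_i\times B_i\subseteq R$ for every $i$. Write $bR^\dagger b'$ if some $a$ has both $aRb$ and $aRb'$. For admissible $R$, the relation $R^\dagger$ is admissible and symmetric, and it contains $R$. If $R$ is symmetric, then $R^\dagger=R\circ R$.

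**Lemma 3.3.** If $R$ is admissible and $R^\dagger$ spans $B$, then $R$ spans $B$.

*Proof.* Let $C_i=\{a\in B_i: aRb\text{ for all }b\in B_i\}$. The intervals $\{a:aRb\}$, for $b\in B_i$, meet each other by hypothesis and meet $B_i$ by reflexivity. Hence $C_i$ is an interval, and $C=\prod_iC_i$ is a box.

Let $x\in C$. For every $y\in B$ we have $xRy$, and so $F(x)\,R\,F(y)$. The box $\{z\in B:F(x)\,R\,z\}$ therefore includes $F(B)$, which makes it invariant. By minimality it equals $B$, and this says that $F(x)\in C$. Thus $C$ is invariant, and $C=B$. ∎

### 3.2 Fixed-point property = absence of a Liar

**Theorem 3.4.** For a lattice-based scheme, the following are equivalent:

1. it has the fixed-point property;
2. it has no finite paradox;
3. it has no Liar;
4. no unary polynomial exchanges two values one of which covers the other.

*Proof.* (1 ⇒ 2) and (2 ⇒ 3) follow from Section 2.2.

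(3 ⇒ 4) If $b$ covers $a$ and $f$ exchanges them, then $t_{ab}\circ f$ is a Liar.

(4 ⇒ 1) It suffices to show that the minimal invariant box $B$ is a single point. Suppose not. Let $E$ be the set of ordered pairs of values that lie together in some $B_i$ and of which one covers the other. It is nonempty and closed under reversal.

Write $e\rightsquigarrow e'$ if some unary polynomial maps the pair $e$ to the pair $e'$. This is a preorder. Since $E$ is finite, there is $e_0=(c,d)\in E$ such that, for all $e\in E$,
$$e\rightsquigarrow e_0\quad\text{implies}\quad e_0\rightsquigarrow e.$$
Let $t$ be the reduction onto $\{c,d\}$ from Section 2.3, and define
$$aRb\quad\text{iff}\quad\text{for every unary polynomial }f,\ \ t(f(a))=c\text{ implies }t(f(b))=c.$$
This is a preorder preserved by unary polynomials. By changing one argument at a time, we see that it is admissible. It does not contain $e_0$. Moreover, $e\rightsquigarrow e_0$ for every pair $e\notin R$.

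Every $e\in E$ belongs to $R$ or to its converse. For otherwise $e\rightsquigarrow(c,d)$ and $e\rightsquigarrow(d,c)$. The choice of $e_0$ would then give $(c,d)\rightsquigarrow e\rightsquigarrow(d,c)$, contrary to (4).

Hence $E\subseteq R^\dagger$. Any two elements of $B_i$ are connected by at most $|\mathcal V|$ steps from $E$. So one of $R^\dagger,R^{\dagger\dagger},\dots$ spans $B$. By repeated use of Lemma 3.3, $R$ spans $B$. This contradicts $e_0\notin R$. ∎

The relation $R$ is a one-directional version of the interchangeability behind Chemla and Egré's grouping reductions. Orders of this kind are also familiar from Hobby and McKenzie (1988).

The theorem contains the classical results for the Strong Kleene and four-valued schemes. In both, values that are adjacent in the truth order are comparable in the information order, so no monotone polynomial exchanges them.

**Corollary 3.5.** For lattice-based schemes given by their tables, the fixed-point property is decidable in polynomial time.

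*Proof.* Suppose $b$ covers $a$ and $f$ exchanges them. Change the occurrences of the variable in $t_{ab}\circ f$ from $a$ to $b$, one at a time. At some step the value passes from $b$ to $a$. So a polynomial with a single occurrence of its variable also exchanges $a$ and $b$.

Such a polynomial is a composite of basic maps: connectives with all arguments but one fixed, and maps $x\mapsto Q(\{x\}\cup Z)$ with $Z\subseteq\mathcal V$. Condition (4) can therefore be checked by testing whether $(b,a)$ is reachable from $(a,b)$ in the graph that the basic maps induce on $\mathcal V^2$. ∎

## 4. Arbitrary schemes and the recovery of truth-functionality

We now drop the lattice. Our plan is to reduce an arbitrarily large semantics to finitely many logical values, and then to recover truth-functionality through self-reference. We take the second step first.

### 4.1 Non-determinism = truth-functionality + self-reference

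**Definition 4.1.** A *non-deterministic scheme* is like a scheme, except that some connectives, called *indeterminate*, return nonempty sets of values (compare Avron and Lev, 2005). For such a connective, the equation $x=c(\bar y)$ requires the value of $x$ to belong to the set returned.

**Definition 4.2 (Doubling).** Let $N$ be a non-deterministic scheme on $\mathcal V$. Its *doubling* $N^+$ is the following scheme on $\mathcal V\times\{0,1\}$. Ordinary connectives and quantifiers act on first coordinates and return second coordinate $0$. Each indeterminate $c$ is replaced by a connective with one more argument:
$$c^+\big((a,e),(b_1,e_1),\dots,(b_n,e_n)\big)=\begin{cases}(a,0)&\text{if }a\in c(b_1,\dots,b_n),\\ (a,1-e)&\text{otherwise.}\end{cases}$$

Thus the equation $x=c^+(x,\bar y)$ accepts every first coordinate that $c$ allows, and behaves like the Liar on all the others.

**Theorem 4.3.** For every set $I$, the scheme $N$ has a paradox on $I$ iff $N^+$ has one. The same holds for quantifier-free paradoxes.

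*Proof.* (⇒) Replace each constant $a$ by $(a,0)$, and each indeterminate equation $x=c(\bar y)$ by $x=c^+(x,\bar y)$. The first coordinates of any solution solve the original stipulation.

(⇐) Consider a stipulation for $N^+$. Put $p(x)=y$ if the equation for $x$ is $x=y$ or $x=c^+(y,\bar z)$. The cycles of the partial function $p$ are disjoint. On each cycle containing an equation of the second kind, select one unknown with such an equation. Form a stipulation for $N$ as follows:

- a selected unknown receives the equation $x=c(\bar z)$;
- every other unknown in the domain of $p$ receives $x=p(x)$;
- the remaining equations are kept, with constants replaced by their first coordinates.

We show that any solution $a$ of the new stipulation lifts to a solution of the old one.

We have $a(x)=a(p(x))$ throughout the domain of $p$. For a selected $x$, this follows by going round its cycle. So the first coordinates are correct.

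Outside the domain of $p$, the second coordinate $e(x)$ is prescribed. Inside it, we need $e(x)=h_x(e(p(x)))$ for a function $h_x:\{0,1\}\to\{0,1\}$ determined by $a$. For selected $x$, this function is constantly $0$. Put $e=0$ on the cycles consisting only of equations $x=y$. No circular dependence now remains, so every finite set of these conditions can be met. By compactness, all can. ∎

**Fact 4.4.** Some six-valued scheme has no Liar and yet has a paradox with two unknowns.

*Proof.* On $\{1,2,3\}$, let $f$ and $g$ be the transpositions $(1\,2)$ and $(2\,3)$. Treat them as indeterminate connectives returning singletons. Their composite moves every value, so $x=f(y)$, $y=g(x)$ is a paradox. By Theorem 4.3 the doubling has a paradox with two unknowns.

In the doubling, the first coordinate of any term is that of its leftmost leaf. Consider a unary polynomial $h(x)=c^+(u,v)$.

Suppose its leftmost leaf is $x$. The first coordinate of $v$ is either constant or that of $x$. In both cases some value $a$ for the first coordinate of $x$ is allowed by $c$, because each transposition fixes a point. Then $h$ fixes $(a,0)$.

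Suppose instead that the leftmost leaf is a constant with first coordinate $a$. Then $h(x)$ has first coordinate $a$ and depends only on the first coordinate of $x$. So $h$ fixes $h(a,0)$. ∎

### 4.2 Paradoxes = Kripke frames

Modal formulae are built from atoms by $\neg$, $\wedge$ and $\Box_1,\dots,\Box_n$. A *frame* is a nonempty set of worlds with binary relations $R_1,\dots,R_n$. A formula is *valid at a world* if it is true there under every assignment to the atoms.

Given a modal formula $\varphi$, we construct a scheme whose stipulations describe frames. A Liar-like equation will be solvable whenever $\varphi$ can be refuted in the frame described. Non-deterministic valuations are used in a related way, to detect faulty computations, by Caleiro, Filipe and Marcelino (2024).

There are two further difficulties here. Constants can imitate worlds at which $\varphi$ cannot be refuted, and several equations may need incompatible refutations. A new atom $q$ will deal with both.

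Let $d$ be the modal depth of $\varphi$. Write $q^1=q$ and $q^0=\neg q$. For $b\in\{0,1\}$, define
$$\upsilon^b_0=q^b,\qquad \upsilon^b_{j+1}=q^b\wedge\bigwedge_i\Box_i\upsilon^b_j,\qquad \varphi^b=\varphi\wedge\upsilon^b_d.$$
So $\varphi^b$ says that $\varphi$ holds and that $q$ has the value $b$ at all worlds within $d$ steps.

Let $S$ be the set of subformulae of $\varphi^0$ and $\varphi^1$. A *type* is a function $S\to\{0,1\}$ respecting the classical tables for $\neg$ and $\wedge$. The Scott–Suszko reduction of any Kripke model at any world, restricted to $S$, is a type. There are only finitely many types.

**Definition 4.5.** The values of the non-deterministic scheme $N_\varphi$ are triples $(k,b,Z)$. Here $k\in\{0,\#,1\}$ is a Strong Kleene value, $b$ is a bit, and $Z$ is a set of types. Falsity is $(0,0,\emptyset)$.

- The operators $\neg$, $\wedge$ and $\forall$ act by the Strong Kleene tables on first components. They return the bit $0$ and the union of the third components of their arguments.
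- $\mathsf W(z,y_1,\dots,y_n)$ returns all $(0,0,\{\tau\})$ such that $\tau(q)$ is the bit of $z$ and, for each $\Box_i\psi\in S$,
$$\tau(\Box_i\psi)=1\quad\text{iff}\quad\tau'(\psi)=1\text{ for every }\tau'\text{ in the third component of }y_i.$$
- $\mathsf G(y)$ returns all $(0,b,\emptyset)$ such that the third component of $y$ is empty or contains a type $\tau$ with $\tau(\varphi^b)=0$.

Both indeterminate connectives return nonempty sets. For $\mathsf W$, any choice of values for the atoms of $\varphi$ determines a suitable type. For $\mathsf G$, no type makes both $\varphi^0$ and $\varphi^1$ true.

The following lemma will keep different refutations apart.

**Lemma 4.6.** Let each vertex $s$ of a directed graph have a set $O(s)$ of successors and a preferred bit. There are a set $X$ of vertices and an assignment $\beta$ of bits such that:

- the members of $X$ receive their preferred bits and have pairwise disjoint sets $O(s)$;
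- every vertex outside $X$ has a successor with the opposite bit.

*Proof.* We assign bits in transfinite stages, keeping the set $U$ of untreated vertices closed under successors. Suppose $U$ is nonempty.

If $U$ contains an infinite path without repetitions, give its vertices alternating bits.

Otherwise, some $s\in U$ is reachable from every vertex reachable from $s$. If not, there would be a walk through vertices $s_0,s_1,\dots$ such that $s_{j+1}$ cannot reach $s_j$. That walk visits each vertex finitely often, and erasing its loops leaves an infinite path without repetitions. Put such an $s$ into $X$, with its preferred bit.

In either case, go on to treat every other vertex of $U$ that can reach the vertices just treated. Proceed by induction on distance, giving each the bit opposite to that of a successor one step closer.

What remains of $U$ is closed under successors, and this persists at limit stages. When $s$ enters $X$, all of $O(s)$ is treated at that same stage. This gives disjointness. ∎

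**Theorem 4.7.** Let $\kappa$ be infinite. Then $N_\varphi$ has a paradox of size less than $\kappa$ iff $\varphi$ is valid at some world of a frame of size less than $\kappa$. If the frame is finite, the paradox can be taken finite and quantifier-free.

*Proof.* (⇐) Let $\varphi$ be valid at $w_0$. With $w$ ranging over the worlds, stipulate
$$s=\mathsf G(x_{w_0}),\qquad x_w=\mathsf W(s,y_{w1},\dots,y_{wn}),\qquad y_{wi}=\forall\big(\{s\}\cup\{x_v:wR_iv\}\big).$$
Suppose there is a solution. Let $b$ be the bit of $s$, and let $\{\tau_w\}$ be the third component of $x_w$. Make each atom true at $w$ iff $\tau_w$ gives it the value $1$. By induction on formulae, $\tau_w$ is the reduction of this Kripke model at $w$.

The atom $q$ has the value $b$ everywhere, and $\varphi$ is true at $w_0$. Hence $\tau_{w_0}(\varphi^b)=1$, contrary to the equation for $s$. If the frame is finite, $\forall$ can be replaced by iterated conjunction.

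(⇒) Suppose $\varphi$ can be refuted at every world of every frame of size less than $\kappa$. We solve an arbitrary stipulation of size less than $\kappa$.

We may eliminate equations $x=y$ by following each chain of them to its end, and equating with falsity the unknowns whose chains never end. The first components then form an independent Strong Kleene stipulation, which has a solution. It remains to find the other two components.

*Step 1: the frame.* Call an unknown a *gate* if its equation uses $\mathsf G$. The *worlds* are the unknowns whose equations use $\mathsf W$, together with the types themselves. Associate with each unknown $y$ a set $[y]$ of worlds, taking the least sets such that:

- $[y]=\{y\}$ if the equation for $y$ uses $\mathsf W$;
- $[y]=\emptyset$ if $y$ is a gate;
- $[y]=Z$ if $y$ is equated with a constant $(k,b,Z)$;
- $[y]$ is the union of the sets $[z]$ for its arguments $z$, if the equation uses $\neg$, $\wedge$ or $\forall$.

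If $x=\mathsf W(z,y_1,\dots,y_n)$, the $R_i$-successors of $x$ are the members of $[y_i]$. If moreover $z$ is a gate, we call it the *owner* of $x$. Types have no successors and no owner.

*Step 2: the free choices.* Choose a bit $\beta(s)$ for each gate. All other bits are prescribed by the equations. Choose also values for the atoms of $\varphi$ at each $\mathsf W$-unknown.

These choices determine a type $\tau_w$ for each world $w$, by induction on formulae. If $w$ is a type, put $\tau_w=w$. Otherwise, $q$ receives the bit of the first argument of $w$, and $\Box_i\psi$ receives $1$ iff $\psi$ does at all $R_i$-successors of $w$. At a world without an owner, the value of $q$ does not depend on our choices.

Give each unknown $y$ the third component $\{\tau_w:w\in[y]\}$. All equations now hold, except possibly those of the gates.

*Step 3: two ways to satisfy a gate.* Let $s=\mathsf G(y)$. If $[y]$ is empty, the equation holds. Otherwise fix $w_s\in[y]$, and let $P_s$ be the set of worlds reachable from $w_s$ in at most $d$ steps. It suffices that $\tau_{w_s}(\varphi^{\beta(s)})=0$. Either of the following conditions guarantees this:

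(a) Some world of $P_s$ gives $q$ the value $1-\beta(s)$.

(b) All worlds of $P_s$ have owners, and the atoms on $P_s$ are chosen so as to refute $\varphi$ at $w_s$ in the frame restricted to $P_s$.

In case (a), going backwards along a path to that world shows that $\tau_{w_s}(\upsilon_d^{\beta(s)})=0$. In case (b), an induction shows that the types agree with the restricted Kripke model on subformulae of $\varphi$ of depth at most $d-j$, at worlds within $j$ steps of $w_s$. Hence $\tau_{w_s}(\varphi)=0$.

*Step 4: satisfying all gates together.* Call $s=\mathsf G(y)$ *open* if $[y]\neq\emptyset$ and all worlds of $P_s$ have owners. In that case let $O(s)$ be the set of those owners, and let the preferred bit be $0$.

If $s$ is not open, put $O(s)=\emptyset$. Some bit then satisfies its equation regardless of all other choices, either because $[y]$ is empty or by (a). Let that be its preferred bit.

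Take $X$ and $\beta$ from Lemma 4.6. Gates that are not open have no successors, so they lie in $X$ and are satisfied. An open gate outside $X$ satisfies (a), since one of the owners has the opposite bit.

Finally, the open gates in $X$ have pairwise disjoint sets $P_s$, because each world has at most one owner. Each such $P_s$ has size less than $\kappa$. By hypothesis we can therefore choose the atoms so that (b) holds for all of these gates at once. ∎

### 4.3 The complexity of the fixed-point property

Call a second-order sentence *monadic universal* if it has the form $\forall X_1\dots\forall X_m\,\psi$, where the $X_j$ are unary and $\psi$ is first-order in a finite relational vocabulary with identity. We use full second-order semantics.

**Theorem 4.8.** From a monadic universal sentence $\sigma$ one can compute a scheme such that, for every infinite $\kappa$, the scheme has a paradox of size less than $\kappa$ iff $\sigma$ has a model of size less than $\kappa$. It has a quantifier-free paradox iff $\sigma$ has a finite model. Its operators are $\neg$, $\wedge$, $\forall$ and two further connectives, and the first three restrict to the Strong Kleene tables on three of its values.

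*Proof.* Take the modal formula $\varphi$ that Lemma A.1 associates with $\sigma$, and apply Theorems 4.7 and 4.3 to $N_\varphi^+$. For quantifier-free paradoxes, use $\kappa=\aleph_0$ and compactness. The three values are those of the form $((k,0,\emptyset),0)$. ∎

**Corollary 4.9 (Exact complexity theorems).** For finite-valued schemes given by their tables:

1. the propositional fixed-point property is $\Pi^0_1$-complete;
2. the fixed-point property for countable ground models is $\Pi^1_2$-complete;
3. the fixed-point property is many-one equivalent to validity in second-order logic.

*Proof.* (1) Finite paradoxes can be effectively enumerated. Hardness follows from Theorem 4.8, because finite satisfiability of first-order sentences is $\Sigma^0_1$-complete (Trakhtenbrot, 1950).

(2) By Fact 2.4 the property says that every countable stipulation has a solution, which is a $\Pi^1_2$ statement. For hardness, consider a sentence $\exists Y\forall X\,\psi$ of second-order arithmetic, with $\psi$ arithmetical. Treat $Y$ as a predicate symbol, and conjoin $\forall X\,\psi$ with the second-order Peano axioms, all in relational form. The result can be written as a monadic universal sentence. It has a countable model iff the original sentence is true.

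(3) Stipulations are the models of a first-order sentence in a finite vocabulary, and solvability is expressed by quantifying over one set for each truth value. This gives the upper bound.

For the converse we use a theorem of Hintikka (1955) and Montague (1965): from any second-order sentence one can compute an equisatisfiable monadic universal one. One adds elements standing for tuples and for relations, and states that every set of tuples of each relevant length is represented. Apply this, and then Theorem 4.8, to the negation of the sentence whose validity is in question. ∎

The sentences used in (2) have only countable models. That lower bound therefore also holds if languages must be countable while domains are arbitrary. The paradoxes constructed in Theorem 4.7 contain no constants, so all three lower bounds also survive a restriction to classical ground predicates.

**Corollary 4.10.** There is a finite-valued scheme whose fixed-point property is equivalent in ZFC to the continuum hypothesis. There is another that has a ground model of size at most $\lambda$ without a fixed point iff some cardinal at most $\lambda$ is strongly inaccessible.

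*Proof.* There is a second-order sentence that is valid iff the continuum hypothesis holds (see Shapiro, 1991). Apply Corollary 4.9(3) to it. Second-order ZFC can be written as a monadic universal sentence, and its models are, up to isomorphism, the ranks $V_\mu$ with $\mu$ strongly inaccessible (Zermelo, 1930). Apply Theorem 4.8 and Fact 2.4. ∎

## 5. Conclusions

Gupta and Belnap asked which schemes admit a self-applicable truth predicate. For finitely many values, the answer has two parts. When conjunction and disjunction form a lattice, every paradox, finite or infinite, is accompanied by a Liar on two logical values, and a short computation detects it. For schemes in general there is no effective criterion, and the axioms of set theory leave individual cases undecided.

Both parts can be described in terms of algebraic and logical values. In the first, the reduction is expressible in the scheme and locates the paradox. In the second, it compresses an arbitrary Kripke frame into finitely many types, and self-reference supplies the missing truth-functionality.

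Two questions remain. The conjunction of our hard schemes is associative and commutative but not idempotent. We do not know whether Theorem 3.4 extends to all schemes whose conjunction is a semilattice operation, as that of Weak Kleene is. Nor do we know whether the propositional Liar criterion, which holds for three values and fails for six, holds for four or five.

## Appendix A: From monadic universal sentences to modal formulae

That second-order logic reduces to modal logic is due to Thomason (1975). We need a version that controls cardinalities, and give a direct proof. It treats assignments as worlds, as in Venema (1995).

**Lemma A.1.** From a monadic universal sentence $\sigma$ one can compute a modal formula $\varphi$ such that, for every infinite $\kappa$, $\sigma$ has a model of size less than $\kappa$ iff $\varphi$ is valid at some world of a frame of size less than $\kappa$.

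*Proof.* Let $\sigma=\forall\bar X\,\psi$, where $\psi$ is written with $\neg,\wedge,\exists$ and the variables $v_1,\dots,v_k$, for some $k\ge1$. A structure with domain $D$ has an *intended frame* on $D^k$, with these relations:

- the universal relation $U$;
- the converse $\succ$ of a strict well-ordering;
- $xE_{ij}y$ iff $x_i=y_j$;
- $xC_iy$ iff $x_j=y_j$ for all $j\ne i$;
- for each atomic formula $\alpha$ of $\psi$ not involving $\bar X$, the identity relation $P_\alpha$ on the tuples satisfying $\alpha$.

Write $P_\alpha(x)$ if $x$ has a $P_\alpha$-successor, and $(x,i)\sim(y,j)$ if $xE_{ij}y$. Intended frames satisfy:

1. $\sim$ is an equivalence relation.
2. For any pairs $(x^1,j_1),\dots,(x^k,j_k)$, some $y$ has $(y,i)\sim(x^i,j_i)$ for all $i$.
3. $xC_iy$ iff $(x,j)\sim(y,j)$ for all $j\ne i$.
4. If $\alpha$ is $v_i=v_j$, then $P_\alpha(x)$ iff $(x,i)\sim(x,j)$.
5. If $\alpha=K(v_{i_1},\dots,v_{i_r})$, $\alpha'=K(v_{j_1},\dots,v_{j_r})$ and $(x,i_l)\sim(y,j_l)$ for all $l$, then $P_\alpha(x)$ iff $P_{\alpha'}(y)$.

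Conversely, a frame satisfying (1)–(5) yields a structure on the $\sim$-classes. Each world $x$ represents the assignment sending $v_i$ to the class of $(x,i)$. Every assignment is represented, and $P_\alpha(x)$ holds iff that assignment satisfies $\alpha$.

Obtain $\psi^*$ from $\psi$ by the replacements
$$\alpha\mapsto\Diamond_{P_\alpha}\top,\qquad X_j(v_i)\mapsto\Diamond_{E_{i1}}p_j,\qquad\exists v_i\mapsto\Diamond_{C_i}.$$
In such a frame, $\psi^*$ expresses $\psi$ with $X_j$ interpreted as the set of classes of pairs $(y,1)$ such that $p_j$ is true at $y$. Every subset of the domain arises in this way. So $\psi^*$ is valid in the frame iff the structure satisfies $\sigma$.

It remains to enforce (1)–(5). They form a finite conjunction of statements $\forall x^1\dots\forall x^r\exists y\,\theta$, where $\theta$ is a Boolean combination of atoms $R(x^i,x^j)$, $P_\alpha(x^i)$ and $R(y,x^i)$. Using new atoms $u_i$, obtain $\theta^*$ by replacing these, respectively, with
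$$\Diamond_U(u_i\wedge\Diamond_Ru_j),\qquad\Diamond_U(u_i\wedge\Diamond_{P_\alpha}\top),\qquad\Diamond_Ru_i.$$
Associate with each statement the formula
$$\bigwedge_i\big(\Diamond_Uu_i\wedge\Box_U(u_i\to\neg\Diamond_\succ u_i)\big)\to\Diamond_U\theta^*.\tag{$*$}$$
In an intended frame the antecedent says that each $u_i$ holds at exactly one world, so $(*)$ is valid. In any frame where $U$ is universal and $\succ$ is irreflexive, singletons satisfy the antecedent. There the validity of $(*)$ implies the statement.

Let $\chi$ be the conjunction of $\psi^*$, the formulae $(*)$, Löb's axiom $\Box_\succ(\Box_\succ p\to p)\to\Box_\succ p$, and
$$\Box_Up\to p,\qquad\Box_Up\to\Box_U\Box_Up,\qquad p\to\Box_U\Diamond_Up,\qquad\Box_Up\to\Box_Rp\quad\text{for each }R.$$
Put $\varphi=\chi\wedge\Box_U\chi$. This formula is valid in the intended frame of any model of $\sigma$.

Suppose conversely that $\varphi$ is valid at a world $w$. Then $\chi$ is valid at $w$ and at all its $U$-successors. These successors include $w$ and form a set closed under all the relations. The subframe on that set therefore validates $\chi$. In it $U$ is universal, and Löb's axiom makes $\succ$ irreflexive. So it satisfies (1)–(5) and yields a model of $\sigma$.

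The two constructions turn a size $\lambda$ into at most $\lambda^k$ and $k\lambda$, respectively. Both preserve being less than $\kappa$. ∎
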